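# Excluded minors from logical definitions: an effective Robertson–Seymour theorem for CMSO/tw

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every minor-closed graph class has finitely many excluded minors, but Courcelle, Downey, and Fellows showed that they cannot be computed from a monadic second-order definition of the class. We prove that they can be computed from a definition in CMSO/tw+dp. This logic, due to Sau, Stamoulis, and Thilikos, has disjoint-paths predicates and quantifies over sets of bounded annotated treewidth. No other information about the class is needed. The result follows from a general criterion, which replaces the treewidth bound in the method of Fellows and Langston by closure under lengthening cylindrical grids. The criterion also gives an algorithm that computes the excluded minors of the clique-sum closure of a minor-closed class from those of the class.

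## 1 Introduction

By the theorem of Robertson and Seymour [26], every minor-closed class $\mathcal C$ has a finite set $\mathrm{obs}(\mathcal C)$ of *obstructions*, the minor-minimal graphs outside $\mathcal C$. The theorem does not say how to find them. The problem of determining which descriptions of $\mathcal C$ suffice to compute $\mathrm{obs}(\mathcal C)$ goes back to Fellows and Langston [13, 14]; see also [7]. They showed that a membership algorithm is not enough.

**The Fellows–Langston method: reach and limits.** The basic positive result reads as follows for counting monadic second-order logic (CMSO); see [1, 10, 13, 19].

**Proposition 1.** *Given a CMSO sentence defining a minor-closed class $\mathcal C$, and an upper bound on the treewidth of its obstructions, one can compute $\mathrm{obs}(\mathcal C)$.*

Courcelle, Downey, and Fellows [10] proved that the treewidth bound cannot be omitted. This leaves the following question.

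> *For which logics can the obstructions of a minor-closed class be computed from its definition alone?* (1)

Progress has come from bounding the treewidth of obstructions for one construction at a time. Adler, Grohe, and Kreutzer [1] handled unions, answering a question of Fellows and Langston, as well as apex classes. Bulian and Dawar [6] handled elimination distance. Explicit bounds for the last two constructions appear in [22, 29].

Sau, Stamoulis, and Thilikos [30] introduced the logic CMSO/tw+dp and proved that its model checking problem is tractable on graphs excluding a minor. Model checking for related logics is studied in [21, 28]. Such algorithms test membership, and do not provide obstructions.

### 1.1 Our contribution

We answer (1) positively for the logic of [30]. We treat its stronger version CMSO/tw+dp⁺, in which the disjoint paths can be required to avoid a quantified set.

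**Theorem 2.** *There is an algorithm that, given a sentence $\varphi$ of CMSO/tw+dp⁺ whose finite models form a minor-closed class $\mathcal C$, outputs $\mathrm{obs}(\mathcal C)$. The sizes of the obstructions are bounded by a computable function of $|\varphi|$.*

Every minor-closed class has such a definition. The theorem implies the computability results above for unions, apex classes, and elimination distance. It also covers the graphs of $\mathcal G$-treewidth at most $k$ [12], for any minor-closed class $\mathcal G$ given by its obstructions. In Section 7 we show that it fails if treewidth is replaced by any minor-monotone parameter that does not bound treewidth.

Our second application concerns clique-sums, one of the operations in the Graph Minor Structure Theorem not covered by [1]. Let $\mathcal C^\oplus$ be the class of graphs with a tree decomposition whose torsos all belong to $\mathcal C$.

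**Theorem 3.** *There is an algorithm that, given $\mathrm{obs}(\mathcal C)$ for a minor-closed class $\mathcal C$, outputs $\mathrm{obs}(\mathcal C^\oplus)$.*

To our knowledge, neither algorithm was known to exist.

### 1.2 Our techniques

**Lengthening tubes.** The key idea of [30] is that a set of bounded annotated treewidth misses a strip of every large flat annulus. After each quantifier one zooms into such a strip, and in the end only disjoint paths cross it. We use this idea to show that a sentence cannot detect the lengthening of a large cylindrical grid attached to the rest of the graph only at its ends. We call such a grid a *tube*.

**Enlarging before shrinking.** One cannot shrink the models of arbitrary sentences to a computable size, since satisfiability is undecidable on planar graphs. Minor-closedness gives an additional move: if $G\notin\mathcal C$, then every graph containing $G$ as a minor is outside $\mathcal C$ too.

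Suppose that $G\notin\mathcal C$ excludes all the forbidden minors found so far. We enlarge a part of $G$, without creating any of these minors, so that its treewidth is large only because certain tubes are long. We then shorten the tubes. This bounds the size of a smallest such $G$, and so lets us test whether a list of forbidden minors is complete.

**Relation to earlier arguments.** Extending a list until it passes a completeness test is the scheme of [1, 13]. Passing to a larger structure is familiar from preservation theorems [2]. Section 4 adapts the homogeneous-wall argument of Robertson and Seymour [24, 27], following Baste, Sau, and Thilikos [3]. Section 5.1 is related to the reduction to unbreakable graphs in [20]. Section 6 uses a rearrangement in the spirit of typical sequences [4] and dealternation [5]. The new ingredients are the criterion in terms of tubes and the enlargement that makes it sufficient.

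**Organization of the paper.** Section 2 states the criterion and derives Theorem 2. Section 3 deals with the logic. Sections 4 and 5 prove the criterion, and Section 6 proves Theorem 3. Section 7 discusses limits and open questions.

## 2 Main definitions and formal statement of the results

### 2.1 Graphs and logic

Graphs are finite and simple. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $\mathrm{Excl}(\mathcal F)$ for the class of graphs with no minor in $\mathcal F$. An *adhesion set* of a tree decomposition is the intersection of two adjacent bags. The *torso* of a bag is the graph it induces, with its adhesion sets made into cliques. A *linkage* is a set of disjoint paths, whose ends are its *terminals*. Two linkages are *equivalent* if they join the same pairs.

A *$t$-boundaried graph* has $t$ distinct vertices labeled $1,\dots,t$. The graph $G_1\oplus G_2$ is obtained from the disjoint union by identifying equally labeled vertices. Two $t$-boundaried graphs $G_1,G_2$ are *$\mathcal C$-equivalent* if
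$$K\oplus G_1\in\mathcal C\iff K\oplus G_2\in\mathcal C\qquad\text{for every $t$-boundaried }K.$$
An *index bound* for $\mathcal C$ is a function $\iota$ such that there are at most $\iota(t)$ equivalence classes for each $t$. Algorithms receive and return index bounds as programs.

**The logic.** An *$X$-rooted minor* of $G$ is a minor with a model in which every branch set meets $X$. The *annotated treewidth* $\mathrm{tw}(G,X)$ is the largest treewidth of such a minor. For a set of edges we use the set of their ends.

The logic CMSO/tw+dp⁺ has variables for vertices, edges, and sets of either. Its atoms are those of CMSO and the following two:

- $\mathsf{dp}(x_1,y_1,\dots,x_k,y_k)$ states that a linkage joins the pairs $x_i,y_i$.
- $\mathsf{dp}^+(Z,x_1,y_1,\dots,x_k,y_k)$ states the same in $G-Z$, for a vertex set $Z$.

First-order quantifiers are unrestricted. Each set quantifier has the form $\exists_kX$ and ranges over the sets with $\mathrm{tw}(G,X)\le k$.

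**Proposition 4** ([30, Section 3] and [9]).

1. *From $k$ one can compute a formula $\zeta_k(X)$ without set quantifiers that expresses $\mathrm{tw}(G,X)\le k$. From a finite $\mathcal F$ one can compute a sentence without set quantifiers that defines $\mathrm{Excl}(\mathcal F)$.*
2. *Every sentence of the logic can be translated effectively into CMSO. From a CMSO sentence one can compute an index bound for its class of models.*

### 2.2 A criterion for computing obstructions

The *cylinder* of width $w\ge3$ and length $\ell$ is the Cartesian product of a $w$-cycle and an $\ell$-vertex path. The copies of the cycle are its *rings* and the copies of the path are its *rails*.

**Definition 5.** A *tube* in $G$ is a cylinder subgraph that contains every edge of $G$ incident with its rings other than the first and last. To *lengthen* it, subdivide the rail edges between two consecutive rings and join the new vertices into a new ring. For $m\ge3$, a class is *$m$-elastic* if it is closed under lengthening tubes of width and length at least $m$.

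The position of the new ring does not matter, up to an isomorphism fixing everything outside the tube.

**Our results.** We prove the following two theorems.

**Theorem 6.** *One can compute $\mathrm{obs}(\mathcal C)$, for a minor-closed class $\mathcal C$, from:*

- *a membership algorithm for $\mathcal C$;*
- *an index bound $\iota$ for $\mathcal C$;*
- *an integer $h$ with $K_h\notin\mathcal C$;*
- *an integer $m$ such that $\mathcal C$ is $m$-elastic.*

**Theorem 7.** *From a sentence $\varphi$ of CMSO/tw+dp⁺ one can compute $m\ge 3$ such that:*

1. *lengthening a tube of width and length at least $m$ does not change the truth value of $\varphi$;*
2. *$\varphi$ has the same truth value on all $K_n$ with $n\ge m$.*

By Proposition 4 and Theorem 7, the four items in Theorem 6 can in turn be computed from any nonempty obstruction set. They therefore carry exactly the information needed.

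### 2.3 Proofs of Theorems 6 and 2

Both rest on the following lemma, proved in Section 5.

**Lemma 8.** *From $\iota,m,h$ and a finite set $\mathcal F\ni K_h$ one can compute $N$ with the following property. If $\mathcal C$ is minor-closed, $m$-elastic, and has index bound $\iota$, then $\mathrm{Excl}(\mathcal F)\setminus\mathcal C$ is empty or contains a graph with at most $N$ vertices.*

*Proof of Theorem 6.* Start with $\mathcal F=\{K_h\}$. Compute $N$ and search for a graph in $\mathrm{Excl}(\mathcal F)\setminus\mathcal C$ with at most $N$ vertices. If there is one, add it to $\mathcal F$ and repeat.

No added graph contains an earlier one as a minor, so the process stops by [26]. At that point Lemma 8 gives $\mathrm{Excl}(\mathcal F)\subseteq\mathcal C$. The reverse inclusion holds because $\mathcal C$ is minor-closed and disjoint from $\mathcal F$. Output the minor-minimal members of $\mathcal F$. ∎

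*Proof of Theorem 2.* Compute $m$ from Theorem 7. If $K_m\models\varphi$, then $\mathcal C$ contains every graph and has no obstructions. Otherwise apply Theorem 6 with $h=m$ and the index bound of Proposition 4.

This procedure halts even if $\varphi$ does not define a minor-closed class. Running it on all sentences of a given length yields the computable size bound. ∎

## 3 Tubes and CMSO/tw+dp⁺

### 3.1 Routing in cylinders and grids

Put $\rho(s)=s^2+2s+2$.

**Observation 9.** *Consider a cylinder of width $w>s$ and length at least $\rho(s)$. Let $a_1,\dots,a_s$ and $b_1,\dots,b_s$ be distinct vertices of its first and last ring, respectively, in the same cyclic order. There are disjoint $a_i$–$b_i$ paths meeting these two rings only in their ends.*

*Proof.* View the paths as tokens moving down the rails. On each inner ring, one token can slide to any position between its neighbors. At most $s$ slides gather the tokens into a consecutive block. With $s$ slides the block advances by any amount up to $w-s$. Since $s(w-s)\ge w-1$, it reaches any position in $s^2$ slides. At most $s$ further slides put the tokens at their destinations. ∎

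**Observation 10.** *Let $J$ be drawn in a disk with some* roots *on the boundary. Designate some non-root vertices of degree at most three, and let $c\ge5$ be odd. From $c$ and $|V(J)|$ one can compute $n$ such that the following holds in every grid with at least $n$ rows and columns.*

*For any vertices of the top row assigned to the roots in their boundary order, $J$ has a minor model, respecting its oriented embedding, in which:*

- *the branch set of each root contains its assigned vertex;*
- *each designated vertex is represented by a $c\times c$ subgrid, and its edges leave the top side through distinct columns among the three middle ones.*

*Proof.* Redraw $J$ with the same oriented embedding, using disjoint boxes for vertices and rectilinear curves for edges, with the roots at the top. Scale the drawing onto a grid. One extra row per root, and three above each designated box, allow the curves to be shifted to the prescribed columns. There are finitely many embedded graphs of each size, so $n$ is computable. ∎

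### 3.2 Quantified sets and linkages in a tube

The next lemma is the version for tubes of the locality lemma of [30, Section 4.7].

**Lemma 11.** *Let $s=k+2$. If $\mathrm{tw}(G,X)\le k$, then $X$ meets fewer than $s^2\rho(s)$ rings of any tube of width greater than $s$.*

*Proof.* Otherwise choose $x_1,\dots,x_{s^2}\in X$ in this order along the tube, on rings at least $\rho(s)$ apart. Observation 9 gives $s$ disjoint paths such that $x_j$ lies on path number $j$ modulo $s$, and each path meets the ring of each $x_j$ in one vertex.

Join consecutive paths along the rings of $x_s,x_{2s},\dots,x_{s^2}$, and cut the paths just after these rings. This gives an $X$-rooted $s\times s$ grid minor, which has treewidth $s>k$. ∎

We use the irrelevant-vertex theorem [27]. For computability of the bound see [8, 18].

**Proposition 12.** *From $k$ one can compute $c$ such that the following holds. Suppose a subgraph of $G$ is drawn in a closed disk, contains every edge incident with a vertex in the open disk, and contains $c$ disjoint nested cycles. Then every linkage with at most $k$ paths and no terminal in the disk is equivalent to one avoiding all vertices strictly inside the innermost cycle.*

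**Lemma 13.** *From $k$ one can compute $m$ such that the following holds. If $G'$ arises from $G$ by lengthening a tube of width and length at least $m$, then any $k$ pairs of vertices outside the tube can be linked in $G$ if and only if they can be linked in $G'$.*

*Proof.* The graph $G'$ contains a subdivision of $G$, which gives one direction.

For the other, cut the tube of $G'$ between two adjacent rails to obtain a rectangular grid. Apply Proposition 12 to its $c$ outermost concentric cycles. Within the tube, the resulting linkage uses only the first $c$ rings, the last $c$ rings, and a *neck* between them. The neck is a grid with $2c$ columns, meeting the rest only in its first and last rows.

For a system of disjoint paths in the neck with ends in these two rows, record which pairs of the $4c$ end-row vertices are consecutive end-row vertices on a path. Let $\mathcal P_j$ be the set of possible records for a neck with $j\ge2$ rows.

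We have $\mathcal P_j\subseteq\mathcal P_{j+1}$. Moreover, $\mathcal P_{j+1}$ is obtained from $\mathcal P_j$ by a rule independent of $j$, namely attaching one row. The sequence is therefore constant for $j\ge2^{16c^2}+2$. For large $m$, the part of the linkage in the neck can thus be replaced by one in the neck of $G$. ∎

### 3.3 Proof of Theorem 7

An assignment *touches* a vertex if the vertex, or an edge incident with it, is the value of a variable or belongs to such a value. For part 1 we prove the following statement.

> For every formula $\psi$ one can compute $m(\psi)$ such that lengthening an untouched tube of width and length at least $m(\psi)$ does not change the truth value of $\psi$.

We use induction on the number of set quantifiers, and then on the length of $\psi$. Lemma 13, applied to $G$ or $G-Z$, handles the path atoms. The other atoms and the Boolean connectives are immediate.

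Let $\psi=\exists_kX\,\theta$. The induction hypothesis applies to $\theta'=\zeta_k(X)\wedge\theta$. Let $Q$ be an untouched tube of $G$, and let $G'$ arise by lengthening it.

Suppose that $X$ witnesses $\psi$ in one of the two graphs. If $m(\psi)$ is large enough, Lemma 11 gives a subtube of length $m(\theta')+1$ untouched by $X$. Lengthen this subtube if the witness is in $G$, and shorten it by one ring if the witness is in $G'$. The formula $\theta'$ remains true. The resulting graph is isomorphic to the other of $G,G'$, by an isomorphism fixing the original assignment. Hence that graph satisfies $\psi$ too.

First-order quantifiers are handled in the same way, since a vertex or edge touches at most two rings.

For part 2, note that in a clique $\mathrm{tw}(G,X)\le k$ means that $X$ touches at most $k+1$ vertices. A path atom holds exactly when its pairs are pairwise disjoint and, for $\mathsf{dp}^+$, avoid $Z$. By induction, a formula has the same value in $K_n$ and $K_{n+1}$ under any assignment in $K_n$ that leaves enough vertices untouched. Indeed, a witness in $K_{n+1}$ can be moved into $K_n$ by permuting untouched vertices. The required number of untouched vertices is computable from the formula. ∎

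## 4 Decorated graphs and homogeneous meshes

This section identifies disks in which planar structure can be added without creating a forbidden minor.

### 4.1 Decorated graphs

Fix a surface $\Sigma$, a graph $R$, a set $A\subseteq V(R)$, and a set of *anchors* in $V(R)\setminus A$, placed at distinct points of $\Sigma$.

A *flap* of degree $d\le3$ is a graph containing $A$ and $d$ further vertices called *ports*. Its other vertices are *inner*. If $d\ge2$, we require a connected set of inner vertices adjacent to every port.

A *decorated graph* is a graph $L$ embedded in $\Sigma$, together with an independent set of *flap vertices* of degree at most three. Each flap vertex carries a flap whose ports correspond bijectively to its incident edges. All other vertices are *plain*. The anchors are plain vertices of $L$, and they are its only vertices in $R$.

The graph $G(L)$ is obtained from $R\cup L$ by *expanding* every flap vertex. This means replacing it by its flap and identifying each port with the other end of the corresponding edge. All flaps share the set $A$.

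Deleting a flap vertex yields a minor of $G(L)$. So does declaring a flap vertex of degree at least two to be plain. We may therefore use such vertices as ordinary vertices on paths when constructing minors.

A *refinement* of $L$ in a disk subdivides edges and adds plain vertices and edges between plain vertices, all within the open disk. Subdivision vertices are plain.

### 4.2 Meshes

An *$r$-mesh* is a union of $r$ disjoint horizontal paths and $r$ disjoint vertical paths with the following property. Each horizontal path meets each vertical path in a path, and contracting these intersections gives a subdivided $r\times r$ grid with these rows and columns. Its *rings* are the boundary cycles of its concentric submeshes. The outermost ring is its *perimeter*.

A mesh in $\Sigma$ is *clear* if its perimeter bounds a closed disk that contains the mesh and no anchor. Its faces in this disk are *bricks*. For odd $r$, its *core* is the closed disk of its central $3$-mesh.

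Orient the disk of a clear mesh. Two flap vertices in it have the same *type* if their flaps have an isomorphism that fixes $A$ pointwise and preserves the ports with their clockwise cyclic order. A clear mesh in $L$ is:

- *homogeneous* if every type occurring in its disk occurs in the interior of every brick;
- *linked* if, for every flap vertex $x$ in its open disk, $L-x$ has $\deg(x)$ disjoint paths from $N(x)$ to the perimeter;
- *good* if it is homogeneous and linked.

A good mesh remains good, with the same core, after any refinement of $L$.

**Lemma 14.** *From $r$ and $\tau$ one can compute $r_\tau$ such that every clear $r_\tau$-mesh with at most $\tau$ types in its disk contains a homogeneous clear $r$-mesh as a subgraph.*

*Proof.* Put $r_0=r$ and $r_{j+1}=(r-1)(r_j+1)+1$. In an $r_{j+1}$-mesh, keep every $(r_j+1)$-th path in each direction. If the resulting $r$-mesh is not homogeneous, the interior of some brick misses a type. That interior contains an $r_j$-submesh, and we apply induction. ∎

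### 4.3 Refining a core

We use the following consequence of the Linkage Combing Lemma [15].

**Proposition 15.** *From $k$ one can compute an odd $b\ge3$ such that the following holds. Let $G=G_1\cup K\cup G_2$, where $K$ is drawn in a closed annulus bounded by two of its cycles. Suppose that $G_1,G_2$ are disjoint and meet $K$ only in the first and second of these cycles, respectively. Suppose also that $K$ contains $b$ disjoint concentric cycles, including the boundary cycles, and $b$ disjoint paths crossing the annulus, each meeting each cycle in a path.*

*Then every linkage with at most $k$ paths and no terminal in the annulus is equivalent to one that, in the closed annulus spanned by the three middle cycles, lies within the $b$ crossing paths.*

**Lemma 16.** *From a finite $\mathcal F$ and an upper bound on $|A|$ one can compute an odd $r$ such that the following holds. If $G(L)\in\mathrm{Excl}(\mathcal F)$ and $L'$ is a refinement of $L$ in the core of a good $r$-mesh $W$, then $G(L')\in\mathrm{Excl}(\mathcal F)$.*

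*Proof.* In this proof, "bounded" means bounded computably in $\mathcal F$ and $|A|$.

Suppose that $G(L')$ has a minor $H\in\mathcal F$. Then it contains a subdivision $M$ of a graph $H'$ of bounded size that has $H$ as a minor. Mark the branch vertices of $M$ and its vertices in $A$. Call a flap *dirty* if it has a marked inner vertex, or contains an edge of $M$ incident with a marked vertex. There are boundedly many dirty flaps.

*Removing the other flaps.* In a flap that is not dirty, the edges of $M$ form at most one path between two ports. This is because the flap has at most three ports, and every cycle of $M$ has a marked vertex. Replace this path by the two-edge path through the flap vertex. We obtain a subdivision $M^\circ$ of $H'$ in the graph $G^\circ$ formed from $R\cup L'$ by expanding only the dirty flaps.

Let $T$ consist of $A$, the marked vertices, and the ports of dirty flaps. Delete $T$ and the inner vertices of dirty flaps from $G^\circ$. What remains of $M^\circ$ is a linkage with a bounded number $k$ of paths. Let $b$ be given by Proposition 15.

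*Combing.* Reserve a central submesh $W_0$ of $W$ containing the core, of a bounded order greater than $b+2$ to be fixed below. For large $r$, some $b$ consecutive rings outside $W_0$ span an annulus containing no terminal, no vertex of $T$, and no dirty flap vertex.

Apply Proposition 15 in the graph left after the deletion. As crossing paths use the upper parts of $b$ vertical paths that enter $W_0$. Restoring the deleted part of $M^\circ$, we obtain a subdivision of $H'$ that meets some closed curve $\lambda$ around $W_0$ in at most $b$ edges, on distinct vertical paths.

Consider the part of this subdivision inside $\lambda$. Represent each dirty flap there by its flap vertex, with all its edges and neighbors. Take the inner ends of the edges crossing $\lambda$ as roots, and shorten each nontrivial segment of the linkage inside $\lambda$ to one edge.

The result is a plane decorated graph $J$ whose size has a bound independent of the order of $W_0$. It suffices to realize $J$ inside $\lambda$ in the original graph $L$, using flaps of the same types.

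*Realizing $J$.* Extend the roots along their vertical paths to the top row of $W_0$. Choose the order of $W_0$ so that Observation 10 applies, with the flap vertices designated and $c$ a sufficiently large absolute constant.

Consider the box representing a flap vertex of degree $d$. By homogeneity, a central brick of this box has a flap vertex $x$ of the same type in its interior. Choose three consecutive rings $C_1,C_2,C_3$ of the box around this brick, from inside to outside, whose top sides are crossed by four central vertical paths. Let $e_1,\dots,e_d$ be the vertices at which $d$ of these paths leave $C_3$ upwards.

Since $W$ is linked, there are $d$ disjoint paths from $N(x)$ to $C_3$ avoiding $x$. Any set of fewer than $d$ vertices misses one of these paths, one of the three rings, and one of the vertical segments from $C_1$ to the $e_j$. By Menger's theorem, the disk of $C_3$ contains $d$ disjoint paths from $N(x)$ to $\{e_1,\dots,e_d\}$ avoiding $x$.

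By planarity and equality of types, these paths arrive in the required order up to a cyclic shift. Observation 9 corrects the shift, using the next $\rho(3)$ rings and the four vertical paths.

Doing this in every designated box realizes $J$. Outside $\lambda$, the graphs $L$ and $L'$ agree. Hence $H'$, and therefore $H$, is a minor of $G(L)$, a contradiction. ∎

## 5 Small witnesses: proof of Lemma 8

We use the Graph Minor Structure Theorem [25] in the form that also locates the adhesion sets [11]. Computable bounds are provided by [16, 17].

**Proposition 17.** *From $h$ one can compute $\kappa\ge3$ such that every $K_h$-minor-free graph has a tree decomposition with adhesion sets of size at most $\kappa$ and the following property. Each torso, after deletion of a set $A$ of at most $\kappa$ vertices, is a union $H_0\cup H_1\cup\dots\cup H_v$ with $v\le\kappa$, where:*

1. *$H_0$ is embedded in a surface $\Sigma$ of Euler genus at most $\kappa$.*
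2. *The* vortices *$H_1,\dots,H_v$ are disjoint. There are disjoint closed disks $\Delta_i\subseteq\Sigma$ such that $H_0$ meets $\Delta_i$ exactly in $V(H_0)\cap V(H_i)$, and these vertices lie on its boundary.*
3. *Each vortex has a path decomposition with bags of size at most $\kappa$, indexed by these vertices in boundary order, each vertex belonging to its own bag.*
4. *Each adhesion set of the torso, minus $A$, lies in a vortex bag or is a clique of $H_0$ with at most three vertices. In the latter case, three vertices bound a disk face disjoint from the $\Delta_i$.*

The next statement follows from the grid theorem [23] and the fact that a large wall in a fixed surface has a large subwall in a disk [31].

**Proposition 18.** *From $g$ and $r$ one can compute $w$ such that every graph of treewidth greater than $w$, embedded in a surface of Euler genus at most $g$, contains an $r$-mesh whose perimeter bounds a disk containing the mesh.*

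We also need a standard pumping argument.

**Lemma 19.** *Given $t,w$ and an index bound for a class $\mathcal W$, one can compute $n$ such that every $t$-boundaried graph of treewidth at most $w$ is $\mathcal W$-equivalent to one with at most $n$ vertices.*

*Proof.* Consider equivalent graphs with rooted binary tree decompositions of width at most $w+t$ that have the boundary in every bag. Choose such a decomposition with the fewest nodes.

Each node defines the graph induced by the bags of its subtree. Take its own bag as the boundary, listing the original boundary first. If a node and a proper descendant defined equivalent boundaried graphs, we could replace the first subtree by the second. The index bound therefore bounds the depth, and hence the size. ∎

### 5.1 Pieces of a smallest witness

Let $\mathcal W=\mathrm{Excl}(\mathcal F)\setminus\mathcal C$, and let $G\in\mathcal W$ have as few vertices as possible. Multiplying $\iota$ by an index bound for $\mathrm{Excl}(\mathcal F)$ gives an index bound for $\mathcal W$. Put $t=2\kappa$.

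A *piece* is a set $X\subseteq V(G)$ with $|N(X)|\le t$. It defines the graph $G[X\cup N(X)]$ with boundary $N(X)$. Pieces defining $\mathcal W$-equivalent graphs have the same size, since otherwise we could replace the larger by the smaller. Thus the sizes of pieces form a list
$$0=s_0<s_1<\dots<s_z=|V(G)|$$
with a computable bound on $z$. It suffices to bound $s_{i+1}$ computably in terms of $s_i$.

Fix $q=s_i$ and a piece $X$ of size $s_{i+1}>t+1$. Every piece properly contained in $X$ has at most $q$ vertices. For the rest of this section, "bounded" means bounded computably in $\iota,m,\mathcal F,q$.

Let $P=G[X\cup N(X)]$. Extend $N(X)$ to a set $Z\subseteq V(P)$ of size $2\kappa+1$, so that $Z$ meets $X$. Apply Proposition 17 to $P$. As in any tree decomposition, there is a bag $\beta$ such that each component of $P-\beta$ contains at most half of $Z$.

Each component of $P-\beta-Z$ has at most $\kappa$ neighbors in $\beta$ and at most $\kappa$ in $Z\setminus\beta$. It is a piece properly contained in $X$, so
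$$\text{every component of }P-\beta-Z\text{ has at most }q\text{ vertices.}\tag{2}$$

### 5.2 Representing the piece by a decorated graph

Take $A,\Sigma,H_i,\Delta_i$ for the torso of $\beta$. Let $Y$ be the union of $A$, $Z$, and the neighborhoods in $P$ of the components of $P-\beta$ that meet $Z$. Its size is bounded. The anchors are the vertices of $H_0$ that lie in $Y$ or in a vortex.

Start with the vertices of $H_0$ and those of its edges that belong to $P$. Add flap vertices in two ways.

- Consider the components $K$ of $P-\beta$ that avoid $Z$ and for which $N(K)\setminus A$ is nonempty and lies in no vortex bag. Group them by $N(K)\setminus A$. Each group, with its incident edges, forms one flap.
- For each vertex of $H_0$ that is not an anchor, its edges to $A$ form a flap of degree one.

Item 4 of Proposition 17 lets us draw the flap vertices. Let $R$ consist of $A$, the anchors, and all vertices and edges of $G$ not yet represented. We obtain a decorated graph $L$ with $G(L)=G$ that meets the disks $\Delta_i$ only in anchors. Keeping $R$ and the anchors fixed, choose such an $L$ with the fewest plain vertices.

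**Claim 20.** *Each flap has at most $q$ inner vertices, and every clear mesh in $L$ is linked.*

*Proof.* The inner vertices of a flap form a subset of $X\setminus Z$ with at most $\kappa+3\le t$ neighbors. This gives the first assertion.

Suppose a flap vertex $x$ violates the second. Let $B$ be the set of plain vertices on the perimeter. By Menger's theorem, some set $S$ with $|S|<\deg(x)$ separates $N(x)$ from $B$ in $L-x$.

We may assume that $S$ is plain. Indeed, let $y\in S$ be a flap vertex. In $L-x-S$, the neighbors of $y$ reachable from $N(x)$ and those reachable from $B$ form disjoint sets. One of these sets has at most one element, and it can replace $y$ in $S$.

Let $K$ be the component of $L-S$ containing $x$. It contains a plain neighbor of $x$ and avoids $B$. A flap vertex on the perimeter has only one possible edge off the perimeter, so $K$ stays in the disk and contains no anchor.

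Contract $K$ to one flap vertex, whose flap consists of everything represented by $K$ and its incident edges. The connectivity requirement for this flap holds because $K$ is connected. We have represented $G$ with fewer plain vertices, a contradiction. ∎

In particular, the number $\tau$ of possible types is bounded.

Let $L'$ be any graph in $\Sigma$ that contains the anchors and meets the $\Delta_i$ only in anchors. Write $L'^+$ for $L'$ together with a path along the boundary of each $\Delta_i$, through its anchors in the order of the vortex bags.

**Claim 21.** *If $L'$ has no clear $s$-mesh, then $\mathrm{tw}(L'^+)$ is at most a computable function of $s$ and $\kappa$.*

*Proof.* Otherwise Proposition 18 gives a large mesh of $L'^+$ in a disk. Choose $\kappa+|Y|+1$ submeshes of order $s$, away from its perimeter and so far apart that no closed brick meets two of their disks. Each $\Delta_i$ lies in the closure of one face of the mesh, so it meets at most one of these disks. The same holds for each anchor in $Y$. One submesh avoids all of them, and it is a clear mesh of $L'$. ∎

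### 5.3 Replacing cores by tubes

Let $r$ be given by Lemma 16. Choose a family of cores of good $r$-meshes of $L$, with pairwise disjoint interiors, whose interiors contain as many edges as possible. Call these cores *holes*. Let $L_0$ be the subgraph of $L$ outside their interiors.

**Claim 22.** *The treewidth of $L_0$ is bounded.*

*Proof.* Suppose that $L_0$ contains a clear $r_\tau$-mesh. By Lemma 14 and Claim 20, it contains an $r$-mesh that is good in $L$. Let $D$ be its core.

The boundary of $D$ lies in $L_0$, so the interior of each hole is either inside $D$ or disjoint from $D$. Replace the holes inside $D$ by $D$. Since the interior of $D$ contains an edge of $L_0$, this improves the family. Hence there is no such mesh, and Claim 21 applies. ∎

**Preparing a hole.** Fix a hole. For each edge in its interior, subdivide the edge near every end that lies on the boundary of the hole or is a flap vertex. Call the new vertices *pins*.

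Draw a closed curve just inside the boundary through the pins near it. Around each interior flap vertex, draw a small closed curve through its pins. These curves bound a sphere $\Pi$ with $p+1$ boundary circles, for some $p\ge0$. The part $J$ of the subdivided graph in $\Pi$ has only plain vertices. Let $d_i$ be the number of pins on circle $i$. Adding isolated pins if necessary, assume $d_i\ge1$.

Choose a point of $\Pi$ off $J$ and join it to all boundary circles by otherwise disjoint arcs. The arcs avoid vertices and cross edges finitely often. Cutting along them turns $\Pi$ into a disk. Along its boundary we meet, for each circle in turn, some cut half-edges, then the pins of that circle, and then the matching half-edges in reverse order. Number the circles $0,\dots,p$ in this order.

**The replacement graph.** For $n,n_0,\dots,n_p\ge m$, define $U(n;n_0,\dots,n_p)$ as follows.

1. Take a cylinder of length $n$ whose rails form $p+1$ consecutive groups. Group $i$ has $n_i$ left rails, then $d_i$ middle rails, then $n_i$ right rails.
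2. In each group, join the $j$-th left rail to the $j$-th right rail, both counted from the middle. Use one edge between their first vertices and one between their last vertices.
3. Identify the first vertices of the middle rails of group $i$ with the pins of circle $i$, in order.

This graph has three properties.

**(a) It can be drawn in $\Pi$.** Draw the cylinder in the cut-open disk with its first ring outermost. Draw the added edges at the last ring inside that ring, and those at the first ring across the cuts.

**(b) For large $n$, the graph $U(n;n,\dots,n)$ contains $J$ as a minor, with each pin in its own branch set.** Apply Observation 10 to the cut-open graph $J$. Its roots are the pins and the ends of the half-edges. Assign matching half-edges to matching left and right rails. The added edges at the first ring rejoin them.

**(c) Increasing any parameter by one lengthens a tube of width and length at least $m$.** For the parameter $n$, the tube is the cylinder of step 1. For $n_i$, the $j$-th left and right rails of group $i$, with their two added edges, form a cycle of length $2n$. These $n_i$ cycles are the rings of a tube. No pin lies on an inner ring of any of these tubes, so they remain tubes when other graphs are attached at the pins.

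For $n\ge m$, let $L_n$ be the decorated graph obtained by replacing $J$ with $U(n;n,\dots,n)$ in every hole.

**Claim 23.** *$G(L_m)\in\mathcal W$.*

*Proof.* By (b), $G$ is a minor of $G(L_n)$ for some $n\ge m$, so $G(L_n)\notin\mathcal C$. By (c) and elasticity, $G(L_m)\notin\mathcal C$.

Now treat the holes of $L$ one at a time. In each, add the pins and draw $U(m;m,\dots,m)$ on top of $J$ in general position, using (a). Turn crossings into plain vertices and subdivide parallel edges.

Each step is a refinement in the core of a good mesh, and good meshes survive refinements. By Lemma 16, the final decorated graph $L^*$ satisfies $G(L^*)\in\mathrm{Excl}(\mathcal F)$. Since $G(L_m)$ is a minor of $G(L^*)$, it belongs to $\mathrm{Excl}(\mathcal F)$ too. ∎

### 5.4 Bounding the treewidth of the new piece

**Claim 24.** *The treewidth of $L_m^+$ is bounded.*

*Proof.* Each hole has a central face, inside the last ring and outside the edges added at that ring. Every point of the closed hole can be joined to this face by a curve meeting $L_m$ in at most $3m$ points. Indeed, go through an incident face to the cylinder, and then cross at most $m$ rings and $m$ added edges. Thus two points in the same hole, or in two intersecting holes, are joined by a curve meeting $L_m$ in at most $12m$ points.

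Suppose that $L_m$ has a very large clear mesh. Discard its outer $12m+1$ rings. In the remaining submesh choose $s$ horizontal and $s$ vertical paths, with parallel paths more than $12m$ apart. No curve as above joins two chosen parallel paths, since it would have to cross either all paths between them or all discarded rings.

For a chosen path $Q$, let $\widetilde Q$ be the union of $Q\cap L_0$ and the boundary cycles of all holes whose interiors $Q$ meets. This is a connected subgraph of $L_0$. The subgraphs obtained from parallel paths are disjoint, and each horizontal one meets each vertical one.

The unions of one horizontal and one vertical subgraph therefore form a bramble of order at least $s$. Hence $\mathrm{tw}(L_0)\ge s-1$. Claim 22 now bounds the order of clear meshes in $L_m$, and Claim 21 applies. ∎

Write $G(L_m)=(G-X)\oplus P'$, where $P'$ is the modified copy of $P$, with boundary $N(X)$. Take a tree decomposition of $L_m^+$ of bounded width and change its bags as follows.

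1. Replace each flap vertex by its neighbors and the inner vertices of its flap.
2. Replace each anchor on a disk $\Delta_i$ by its vortex bag. The added boundary paths ensure that the occurrences of each vortex vertex remain connected.
3. Add $Y$ to every bag.

The vertices of $P'$ not yet covered lie in components of $P-\beta-Z$ whose neighbors lie in $Y$ and at most one vortex bag. By (2), each such component fits into one additional bag of bounded size. Thus $P'$ has bounded treewidth.

By Lemma 19, $P'$ is $\mathcal W$-equivalent to a graph $P''$ of bounded size. By Claim 23, $(G-X)\oplus P''\in\mathcal W$. The minimality of $G$ gives $|X|\le|V(P'')|$. This bounds $s_{i+1}$ in terms of $s_i$ and proves Lemma 8. ∎

## 6 Closure under clique-sums

Let $\mathcal C=\mathrm{Excl}(\mathcal F)$. The case $\mathcal F=\emptyset$ is trivial, so fix $h\ge2$ with $K_h\notin\mathcal C$. Call a tree decomposition *valid* if its torsos belong to $\mathcal C$. Its adhesion sets then have fewer than $h$ vertices.

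The class $\mathcal C^\oplus$ is minor-closed, since taking a minor of a graph replaces its torsos by minors. It does not contain $K_h$. Membership is decidable, since a bag contained in an adjacent bag can be merged into it, which bounds the number of bags. By Theorem 6, Theorem 3 follows from the next two lemmas.

### 6.1 Elasticity

**Lemma 25.** *From $\mathcal F$ one can compute $m$ such that $\mathcal C^\oplus$ is $m$-elastic.*

*Proof.* By Theorem 7, $\mathcal C$ is $m_0$-elastic for a computable $m_0$. Let $G$ have a valid decomposition and a tube of width and length at least $m$, where $m$ is large in terms of $m_0$ and $h$.

For each adhesion set, the rings and rails avoiding it lie together on one side. Orient the corresponding tree edge towards that side, and let $\beta$ be the bag of a sink.

A component $K$ of $G-\beta$ contains no whole ring or rail, and $|N(K)|<h$. So it meets fewer than $h$ rings and fewer than $h$ rails. If it meets the tube more than $h$ rings from both ends, it lies in a box of fewer than $h$ consecutive rings and rails.

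Let $H$ be $G[\beta]$ with each $N(K)$ made into a clique. This is a subgraph of the torso, so $H\in\mathcal C$. For each $K$, restrict the branch of the decomposition containing $K$ to $K\cup N(K)$, and attach it separately to $\beta$. This gives a valid decomposition with torso $H$ at $\beta$.

If a subtube of length $m_0$ avoids all the sets $K\cup N(K)$, it is a tube of $H$. Lengthening it keeps $H$ in $\mathcal C$, and we are done.

Otherwise there are $\binom h2$ components whose smallest enclosing boxes are more than $\rho(h)+2$ rings from one another and from the ends. Add to $G$ the cliques on their neighborhoods. Route $h$ disjoint paths along the tube, using Observation 9 between the boxes.

At the box of $K$, two consecutive paths can exchange places. The set $N(K)$ has a vertex immediately beyond each of the four sides of the box. One path jumps from the upper vertex to the lower one. The other descends along the left side, jumps from the left vertex to the right one, and continues along the right side.

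With $\binom h2$ exchanges we make every pair of paths exchange places once. Just before each exchange, join the two paths along the ring above the box. This gives a $K_h$ model in which every branch set meets $\beta$. Since every $N(K)$ is a clique of $H$, restricting the branch sets to $\beta$ gives a $K_h$ model in $H$, a contradiction. ∎

### 6.2 An index bound

**Lemma 26.** *From $\mathcal F$ one can compute an index bound for $\mathcal C^\oplus$.*

*Proof.* Fix $t$. Here "bounded" means bounded computably in $t$ and $\mathcal F$. To each pair of $t$-boundaried graphs with $G_1\oplus G_2\in\mathcal C^\oplus$ we assign one of boundedly many *signatures*. We ensure that if $(G_1,G_2)$ and $(G_1',G_2')$ have the same signature, then $G_1'\oplus G_2\in\mathcal C^\oplus$. The set of signatures of pairs starting with $G_1$ then determines its equivalence class, which proves the lemma.

Let $B$ be the boundary, and call $V_j=V(G_j)\setminus B$ *side $j$*. We rearrange a valid decomposition of $G_1\oplus G_2$.

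*Separating the branches.* Let $T_0$ be a minimal nonempty subtree whose bags cover $B$. Every vertex of $B$ in a branch hanging from $T_0$ lies in the adhesion set of that branch. Replace each branch by two copies, restricted to $V_1\cup B$ and $V_2\cup B$. The new torsos are subgraphs of old ones, and each branch now belongs to one side.

The tree $T_0$ has boundedly many leaves, and the intersection of its bags with $B$ changes along boundedly many edges. After setting aside boundedly many nodes, we are left with boundedly many paths. On each, all bags and both end adhesion sets meet $B$ in the same set $B'$.

Fix such a path, with bags $\beta_1,\dots,\beta_n$ and torsos $H_1,\dots,H_n$. Write its adhesion sets as
$$B'\cup X_i\cup Y_i\qquad(0\le i\le n),\qquad X_i\subseteq V_1,\quad Y_i\subseteq V_2.$$
Every edge of $H_i$ between the two sides lies in one of its two adhesion sets on the path.

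*Linking consecutive adhesion sets.* In side 1 of $H_i$, choose a minimum $X_{i-1}$–$X_i$ separator $X^*$. Choose $Y^*$ similarly in side 2. Split the node into two along $B'\cup X^*\cup Y^*$, attaching each branch to a half that contains its adhesion set.

Both new torsos are minors of $H_i$. Indeed, by Menger's theorem the separator is linked to the adhesion clique at either end, so contractions in the opposite half make it a clique.

After splitting every node once and renumbering, side 1 of each $H_i$ contains $\min(|X_{i-1}|,|X_i|)$ disjoint $X_{i-1}$–$X_i$ paths. The same holds for side 2.

*Letting one side wait.* Call an interval $[a,b]$ of indices *separable* if $|X_i|$ attains its minimum on the interval at one end and $|Y_i|$ does so at the other. Suppose these ends are $a$ and $b$, respectively; the other case is symmetric. Replace $\beta_{a+1},\dots,\beta_b$ by the bags
$$(\beta_i\cap V_2)\cup B'\cup X_a\qquad(a<i\le b),$$
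followed by the bags
$$(\beta_i\cap V_1)\cup B'\cup Y_b\qquad(a<i\le b).$$
Each branch follows its own side.

A torso of the first kind is a minor of $H_i$: contract $|X_a|$ disjoint $X_{i-1}$–$X_i$ paths to single vertices and delete the rest of side 1. The second kind is symmetric. The decomposition therefore remains valid. Call each of the two new sequences a *run*, with *waiting set* $X_a$ or $Y_b$.

The whole path divides into boundedly many separable intervals and single nodes. To see this, let $a$ and $b$ be the first and last indices minimizing $|X_i|$. Let $c$ minimize $|Y_i|$ on $[a,b]$. Then $[a,c]$ and $[c,b]$ are separable. Recurse on $[0,a-1]$ and $[b+1,n]$, where the minimum of $|X_i|$ is larger. The recursion has depth at most $h$.

*The signature.* We have divided $T_0$ into boundedly many parts, each a run or a single node. Record:

- the tree formed by the parts;
- the kind of each part, its intersection with $B$, and, for a run, which side waits;
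- the sizes of the two sides $X_e,Y_e$ of each adhesion set $e$ between parts;
- for each single node, the $\mathcal C$-equivalence class of its torso restricted to $V_1\cup B$.

In the last item, the boundary consists of the vertices of $B$ in the bag and the incident sets $X_e$. We also record which boundary labels represent each such vertex and set. By Proposition 4, there are boundedly many signatures.

Suppose $(G_1',G_2')$ has the same signature. At each single node, combine side 1 and its branches from the primed decomposition with side 2 and its branches from the unprimed one. The edges between the sides are exactly the complete bipartite graphs on the pairs $X_e',Y_e$. The recorded equivalence class therefore shows that the new torso is in $\mathcal C$.

Take each run from the decomposition that supplies its non-waiting side, and substitute the other decomposition's waiting set, which has the same size. Its torsos are unchanged up to isomorphism.

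Edges within $B$ remain covered, because the recorded intersections with $B$ agree. They add nothing to the torsos of runs or branches, where the vertices of $B$ already form a clique. We have obtained a valid decomposition of $G_1'\oplus G_2$. ∎

## 7 Conclusions and directions for further research

We showed that a definition in CMSO/tw+dp⁺ determines the obstructions of a minor-closed class effectively, and that clique-sum closure is an effective operation on obstruction sets.

**Treewidth is the limit.** Let $\mathsf p$ be a minor-monotone parameter, and define CMSO/$\mathsf p$+dp with annotated $\mathsf p$ in place of annotated treewidth, as in [30]. If treewidth is not bounded by a function of $\mathsf p$, the grid theorem shows that $\mathsf p$ is bounded on planar graphs. The logic then expresses planarity, and all of CMSO on planar graphs.

The argument of [10] now applies. For an MSO sentence $\psi$, the statement "$G$ is planar and no minor of $G$ satisfies $\psi$" defines a minor-closed class. Its obstruction set is $\{K_5,K_{3,3}\}$ exactly when $\psi$ has no planar model, which is undecidable. So Theorem 2 fails for every such $\mathsf p$.

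**Explicit bounds.** Each round of our algorithm has a computable bound, but the number of rounds is controlled only by well-quasi-ordering. We obtain no explicit bound on obstruction sizes in terms of $|\varphi|$. Is there a primitive recursive one?

**Vortices.** Obstructions can now be computed for surfaces and through apex, union, and clique-sum operations. It would be interesting to apply Theorem 6 to minor-closed classes defined by vortices, the remaining ingredient of the structure theorem.
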